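\documentclass[11pt,twoside,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\cR}{\mathscr R}
\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ind}{\mathbf 1}
\title{\bf A short proof of the Coulhon--Duong conjecture\\
without the obstacle problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\begingroup
\renewcommand{\thefootnote}{}
\footnotetext{\hspace{-1.8em}\textit{2020 Mathematics Subject Classification.}
42B20, 58J35.\newline
\textit{Key words and phrases.} Riesz transform, weak type estimate,
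Riemannian manifold, truncation, energy inequality.}
\endgroup
\begin{center}
\begin{minipage}{12.5cm}\small
\textbf{Abstract.} Chen, Jiang, Li and Li settled the Coulhon--Duong conjecture
by showing that the Riesz transform of any complete Riemannian manifold is of
weak type $(1,1)$ with constant $2$. We give a short proof of their theorem in
which no obstacle problem is solved and no semigroup appears. The decomposition
is defined by a finite pointwise recursion and estimated by a telescoping sum.
The only tools are the spectral theorem and the chain rule for the positive part
of a Sobolev function. The argument carries over to complex-valued functions and
to local Dirichlet spaces.
\end{minipage}
\end{center}

\section{Introduction and main results}\label{sec:introduction}
Consider a complete Riemannian manifold $M$ without boundary, with volume
measure $\mu$, exterior differential $d$ and nonnegative Laplace--Beltrami
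operator $\Delta$. Its Riesz transform
\[
 \cR=d\Delta^{-1/2}
\]
is the partial isometry in the polar decomposition $d=\cR\Delta^{1/2}$.
It is a contraction from $L^2(M)$ to $L^2(M;T^*M)$ which vanishes on
$\ker\Delta$.

Coulhon and Duong \cite{CD2003} conjectured that
\begin{equation}\label{eq:CD}
 \|d\varphi\|_p\leq C_p\|\Delta^{1/2}\varphi\|_p,
 \qquad\varphi\in C_c^\infty(M),\quad 1<p\leq2,
\end{equation}
with no further hypothesis on $M$. R.~Chen, R.~Jiang, B.~Li and H.-Q.~Li
\cite{CJLL} recently deduced this from the following endpoint theorem.
The purpose of this note is to give a simpler proof of it.

\begin{theorem}[Chen--Jiang--Li--Li]\label{thm:main}
If $f\in L^1(M)\cap L^2(M)$ is real-valued, then
\begin{equation}\label{eq:weak}
 \mu(\{|\cR f|>\lambda\})\leq\frac2\lambda\|f\|_1,\qquad\lambda>0.
\end{equation}
There is exactly one continuous linear map from $L^1(M;\R)$ to
$L^{1,\infty}(M;T^*M)$ that agrees with $\cR$ on $L^1\cap L^2$, and it satisfies
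\eqref{eq:weak} for all $f\in L^1(M;\R)$.
\end{theorem}

\begin{corollary}\label{cor:CD}
For $1<p\leq2$, the operator $\cR$ is bounded from $L^p(M)$ to $L^p(M;T^*M)$,
and \eqref{eq:CD} holds. The bound $C_p$ depends on $p$ alone, and $C_2=1$.
\end{corollary}

The question of $L^p$ bounds for $\cR$ was raised by Strichartz
\cite{Strichartz}. Earlier answers required assumptions on $M$, such as
nonnegative Ricci curvature \cite{Bakry}, or volume doubling together with
Gaussian \cite{CD1999} or sub-Gaussian \cite{CCFR} heat kernel bounds.
The decisive idea is due to Ouyang, Spector and Stockdale \cite{OSS}, who proved
\eqref{eq:weak} on $\R^n$. They write $f=g+\Delta^{1/2}v$, where $g$ is
controlled in $L^2$ and $\{v\ne0\}$ has small measure, and observe that
$\cR\Delta^{1/2}v=dv$ vanishes off that set. The function $v$ comes from a
fractional obstacle problem. Besides \cite{CJLL}, the method has been applied to
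stratified groups \cite{MWZ}, graphs \cite{Wang}, Gauss space \cite{GM}, and
elliptic and magnetic Schr\"odinger operators \cite{Ouhabaz2026}.

Most of the work in \cite{CJLL} goes into the construction of $v$. The operator
$\Delta^{1/2}$ is shifted, and its semigroup is shown to be sub-Markovian by
subordination. A penalized functional is then minimized, comparison and $L^1$
estimates are proved for the minimizers, and the contact condition is recovered
in a weak limit. The shortest proof we know of is that of Ba\~nuelos, Hormozi
and Volberg \cite[Sections~2, 3.1 and 3.2]{BHV}, who trace the decomposition to
Br\'ezis and Strauss \cite{BS} and point to a related construction in
\cite{Ouhabaz2026}. They replace the minimization by a fixed point theorem in
$L^1\cap L^2$. The shift, the $L^1$ theory of the semigroup, the regularization
and the weak limit all remain.

We keep the observation of \cite{OSS} and dispense with the obstacle problem.
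All that is needed is the following statement.

\begin{theorem}\label{thm:decomposition}
Let $f\in L^1(M)\cap L^2(M)$ be real-valued and let $\lambda,\varepsilon>0$.
Then there is a real-valued $v\in W^{1,2}(M)$ with
\begin{equation}\label{eq:decomposition}
 \|\cR f-dv\|_2^2+\lambda^2\mu(\{v\ne0\})\leq2\lambda\|f\|_1+\varepsilon.
\end{equation}
\end{theorem}

The function $v$ is given by a formula. Put
$S(s)=\operatorname{sgn}(s)(|s|-\lambda)^+$ and
$f_n=(I+h\Delta^{1/2})^{-n}f$. For $h$ small and $N$ large, one can take
\begin{equation}\label{eq:formula}
 v=h\,S\Bigl(f_1+S\bigl(f_2+\cdots+S(f_{N-1}+S(f_N))\cdots\bigr)\Bigr).
\end{equation}
To prove \eqref{eq:decomposition}, we expand two squares at each level of this
expression and add the results. No nonlinear equation has to be solved, and no
operator is estimated outside $L^2$. The only limit is taken in a scalar
spectral integral.

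The ingredients of \eqref{eq:formula} are classical. The recursion is the
implicit Euler scheme for the scalar equation
$u'+\lambda\operatorname{sgn}u\ni F$ (cf.\ \cite{Brezis}), and its one-sided form
is Lindley's recursion \cite{Lindley}. The map $S$ and a resolvent also make up
the fixed point map of \cite{BS,BHV}. There the resolvent acts on the unknown,
and its $L^1$ contractivity gives the main estimate. Here it acts only on $f$,
and the main estimate is the energy inequality \eqref{eq:energy}, which appears
to be new.

Section~\ref{sec:preliminaries} recalls the standard facts that we use.
Theorem~\ref{thm:decomposition} is proved in Section~\ref{sec:decomposition},
and Theorem~\ref{thm:main} and its corollary follow in Section~\ref{sec:weak}.
Section~\ref{sec:extensions}, on which the earlier sections do not depend,
treats Dirichlet spaces and explains the origin of \eqref{eq:formula}.

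We write $\langle\cdot,\cdot\rangle$ for the $L^2$ inner product of functions or
of one-forms. Functions are real-valued unless we say otherwise, and null sets
are ignored.

\section{Preliminaries}\label{sec:preliminaries}
\subsection{The Laplacian and its square root}
Let $W^{1,2}(M)$ be the space of $L^2$ functions whose weak differential lies in
$L^2$. On this domain $d$ is closed and densely defined. Since $M$ is complete,
the Laplacian on $C_c^\infty(M)$ has only one self-adjoint extension
\cite{Strichartz}, and so $\Delta=d^*d$. Put $A=\Delta^{1/2}$.

The polar decomposition of a closed operator \cite[Chapter~VI, \S2.7]{Kato}
says that $\Dom(A)=W^{1,2}(M)$, that $d=\cR A$, and that $\cR^*\cR$ is the
orthogonal projection onto $(\ker A)^\perp$, the closure of the range of $A$.
Consequently, for $\varphi,\psi\in W^{1,2}(M)$,
\begin{equation}\label{eq:polar}
 \cR A\varphi=d\varphi,\qquad
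 \|d\varphi\|_2=\|A\varphi\|_2,\qquad
 \langle\cR\varphi,d\psi\rangle=\langle\varphi,A\psi\rangle
 =\langle A\varphi,\psi\rangle.
\end{equation}

\subsection{Truncations}
Given $\lambda>0$, split each $s\in\R$ as $s=S(s)+T(s)$, where
\[
 S(s)=(s-\lambda)^+-(-s-\lambda)^+,\qquad
 T(s)=\max\{-\lambda,\min\{s,\lambda\}\}.
\]
Then $|T|\leq\lambda$, with equality wherever $S\ne0$. Both functions are
nondecreasing, so
\begin{equation}\label{eq:monotone}
 \bigl(S(a)-S(b)\bigr)\bigl(T(a)-T(b)\bigr)\geq0,\qquad a,b\in\R.
\end{equation}

\begin{lemma}\label{lem:truncation}
Let $z\in W^{1,2}(M)$. Then $dz=0$ on $\{z=0\}$. Moreover, $S(z)$ and $T(z)$
belong to $W^{1,2}(M)$, and $\langle dS(z),dT(z)\rangle=0$.
\end{lemma}
\begin{proof}
If $w$ is weakly differentiable, then so is $w^+$, and
$d(w^+)=\ind_{\{w>0\}}dw$; this is \cite[Lemma~7.6]{GT}, read in charts.
Taking $w=\pm z$ gives $dz=\ind_{\{z\ne0\}}dz$. Taking $w=\pm z-\lambda$ gives
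$dS(z)=\ind_{\{|z|>\lambda\}}dz$, and hence
$dT(z)=\ind_{\{|z|\leq\lambda\}}dz$. As $|S(z)|$ and $|T(z)|$ are at most $|z|$,
the lemma follows.
\end{proof}

\section{An explicit decomposition}\label{sec:decomposition}
\begin{proof}[Proof of Theorem~\ref{thm:decomposition}]
\textbf{Step 1. The recursion.}
Fix $h>0$ and an integer $N\geq1$, and let $f_n=(I+hA)^{-n}f$. Thus $f_0=f$.
For $n\geq1$ we have $f_n\in W^{1,2}(M)$ and, by \eqref{eq:polar},
\begin{equation}\label{eq:resolvent}
 f_{n-1}-f_n=hAf_n,\qquad \cR f_{n-1}-\cR f_n=h\,df_n.
\end{equation}
Define $z_N=0$ and $z_{n-1}=S(z_n)+f_n$ for $n=N,\dots,1$. By
Lemma~\ref{lem:truncation}, every $z_n$ lies in $W^{1,2}(M)$.
For $0\leq n\leq N$, set
\[
 u_n=S(z_n),\qquad m_n=T(z_n),\qquad \omega_n=\cR f_n-h\,du_n.
\]
The recursion says that
\begin{equation}\label{eq:recursion}
 u_{n-1}+m_{n-1}=u_n+f_n,\qquad 1\leq n\leq N.
\end{equation}
Together with \eqref{eq:resolvent}, this gives
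\begin{equation}\label{eq:increment}
 \omega_{n-1}-\omega_n=h\,d(f_n+u_n-u_{n-1})=h\,dm_{n-1}.
\end{equation}

\smallskip
\noindent\textbf{Step 2. The energy inequality.}
Let $1\leq n\leq N$. By Lemma~\ref{lem:truncation}, $du_{n-1}$ is orthogonal to
$dm_{n-1}$. We use in turn \eqref{eq:increment}, this orthogonality with
\eqref{eq:resolvent}, the inequality
$2\langle\alpha,\beta\rangle-\|\beta\|_2^2\leq\|\alpha\|_2^2$, and
\eqref{eq:polar} with \eqref{eq:resolvent}:
\begin{align}
 \|\omega_{n-1}\|_2^2-\|\omega_n\|_2^2
 &=2h\langle\omega_{n-1},dm_{n-1}\rangle-h^2\|dm_{n-1}\|_2^2\notag\\
 &=2h\langle\cR f_n+h\,df_n,dm_{n-1}\rangle-h^2\|dm_{n-1}\|_2^2\notag\\
 &\leq2h\langle\cR f_n,dm_{n-1}\rangle+h^2\|df_n\|_2^2\notag\\
 &=2\langle f_{n-1}-f_n,m_{n-1}\rangle+h^2\|Af_n\|_2^2.\label{eq:first}
\end{align}
Next, $f_n-m_{n-1}=u_{n-1}-u_n$ by \eqref{eq:recursion}, and the product of this
function with $m_{n-1}-m_n$ is nonnegative by \eqref{eq:monotone}. Therefore
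\begin{equation}\label{eq:second}
 \|m_{n-1}\|_2^2-\|m_n\|_2^2
 \leq2\langle m_{n-1},m_{n-1}-m_n\rangle
 \leq2\langle f_n,m_{n-1}-m_n\rangle.
\end{equation}
The right-hand sides of \eqref{eq:first} and \eqref{eq:second} add up to
\[
 2\langle f_{n-1},m_{n-1}\rangle-2\langle f_n,m_n\rangle+h^2\|Af_n\|_2^2.
\]
Sum over $n=1,\dots,N$. Since $m_N=0$ and $\omega_N=\cR f_N$, we obtain
\begin{equation}\label{eq:energy}
 \|\omega_0\|_2^2+\|m_0\|_2^2\leq2\langle f,m_0\rangle+r,
 \qquad r=\|\cR f_N\|_2^2+h^2\sum_{n=1}^N\|Af_n\|_2^2.
\end{equation}
Put $v=hu_0$, which is the function \eqref{eq:formula}. Then
$\omega_0=\cR f-dv$. Also $|m_0|\leq\lambda$, with equality on $\{v\ne0\}$.
Hence \eqref{eq:energy} implies
\[
 \|\cR f-dv\|_2^2+\lambda^2\mu(\{v\ne0\})\leq2\lambda\|f\|_1+r.
\]

\smallskip
\noindent\textbf{Step 3. The remainder.}
Let $\sigma$ be the spectral measure of $A$ associated with $f$; its mass is
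$\|f\|_2^2$. Recall that $\cR^*\cR=\ind_{(0,\infty)}(A)$. Since
$\sum_{n\geq1}s^2(1+s)^{-2n}=s/(2+s)$ for $s>0$,
\[
 r\leq\int_{(0,\infty)}\frac{d\sigma(\rho)}{(1+h\rho)^{2N}}
 +\int_{(0,\infty)}\frac{h\rho}{2+h\rho}\,d\sigma(\rho).
\]
By dominated convergence, we may choose $h$ so that the second integral is at
most $\varepsilon/2$, and then $N$ so that the first is at most $\varepsilon/2$.
\end{proof}

\section{The weak type estimate and its consequences}\label{sec:weak}
\subsection{The endpoint estimate}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $v$ be as in Theorem~\ref{thm:decomposition}. On $\{v=0\}$ we have $dv=0$,
so on all of $M$,
\[
 \min\{|\cR f|,\lambda\}^2\leq|\cR f-dv|^2+\lambda^2\ind_{\{v\ne0\}}.
\]
Integrate and use \eqref{eq:decomposition}. As $\varepsilon$ is arbitrary,
\begin{equation}\label{eq:truncated}
 \int_M\min\{|\cR f|,\lambda\}^2\,d\mu\leq2\lambda\|f\|_1.
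\end{equation}
The left side is at least $\lambda^2\mu(\{|\cR f|>\lambda\})$, which proves
\eqref{eq:weak}.

The extension is routine. Let $f\in L^1$, and let $g_j\in L^1\cap L^2$ tend to
$f$ in $L^1$. By \eqref{eq:weak}, the sequence $\cR g_j$ is Cauchy in measure.
It therefore converges in measure, and almost everywhere along a subsequence.
By \eqref{eq:weak} again, the limit does not depend on the choice of $g_j$.
We call it $\cR f$; it is linear in $f$. Fatou's lemma along the subsequence
gives \eqref{eq:weak} for $f$, so the extension is continuous into
$L^{1,\infty}$. It is unique because $L^1\cap L^2$ is dense in $L^1$ and
convergence in $L^{1,\infty}$ implies convergence in measure.
\end{proof}

\subsection{The \texorpdfstring{$L^p$}{Lp} estimates}
\begin{proof}[Proof of Corollary~\ref{cor:CD}]
The case $p=2$ holds because $\cR$ is a contraction. For $1<p<2$, Marcinkiewicz
interpolation between this case and \eqref{eq:weak} gives
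$\|\cR f\|_p\leq C_p\|f\|_p$ on the dense subspace $L^p\cap L^2$, with $C_p$
independent of $M$. For complex $f$, treat the real and imaginary parts
separately and double the constant. In \eqref{eq:CD} we may assume that the right
side is finite. Then $f=A\varphi$ lies in $L^p\cap L^2$, and $\cR f=d\varphi$.
\end{proof}

\section{Extensions and remarks}\label{sec:extensions}
The same computation yields the estimate for Dirichlet spaces in
\cite[Theorem~5.1]{CJLL}. It also gives the constant $2$ for complex-valued
functions, for which see \cite[Section~3.2]{BHV} and \cite{Ouhabaz2026}.

Let $(X,\nu)$ be a $\sigma$-finite measure space, and let the scalars be real or
complex. Let $D$ be a closed operator from a dense subspace
$\mathcal V\subset L^2(X,\nu)$ to the square-integrable sections of a measurable
field of Hilbert spaces over $X$. Put $L=D^*D$, and let $D=\cR_DL^{1/2}$ be the
polar decomposition.

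\begin{theorem}\label{thm:extension}
Assume that $\|e^{-tL}w\|_\infty\leq\|w\|_\infty$ for all $t>0$ and
$w\in L^2\cap L^\infty$, and that $Dv=0$ on $\{v=0\}$ for all $v\in\mathcal V$.
Then, for $f\in L^1\cap L^2$ and $\lambda>0$,
\[
 \lambda^2\nu(\{|\cR_Df|>\lambda\})
 \leq\int_X\min\{|\cR_Df|,\lambda\}^2\,d\nu\leq2\lambda\|f\|_1.
\]
Hence $\cR_D$ extends to a bounded map from $L^1$ to $L^{1,\infty}$, and from
$L^p$ to $L^p$ for $1<p\leq2$ with a bound depending only on $p$.
\end{theorem}
\begin{proof}
We replace all inner products by their real parts. Put
$T(a)=\lambda a/\max\{|a|,\lambda\}$ and $S(a)=a-T(a)$; for real $a$ these are
the maps used above. Since $S(a)\overline{T(a)}=\lambda|S(a)|$,
\begin{equation}\label{eq:projection}
 \re\bigl[S(a)\,\overline{(T(a)-\zeta)}\bigr]\geq0
 \qquad\text{whenever }|\zeta|\leq\lambda.
\end{equation}
Take $\zeta=T(b)$, exchange $a$ and $b$, and add. This gives
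$\re\bigl[(S(a)-S(b))\overline{(T(a)-T(b))}\bigr]\geq0$, which replaces
\eqref{eq:monotone}.

In place of Lemma~\ref{lem:truncation} we use the easy half of the
Beurling--Deny--Ouhabaz criterion \cite[Chapter~2]{Ouhabaz2005}, whose proof we
recall. Let $q_t(\varphi,\psi)=t^{-1}\langle\varphi,\psi-e^{-tL}\psi\rangle$ and
$z\in\mathcal V$. Integrating \eqref{eq:projection} with $a=z$ and
$\zeta=e^{-tL}T(z)$ shows that $q_t(S(z),T(z))\geq0$. Therefore
\[
 q_t(S(z),S(z))+q_t(T(z),T(z))\leq q_t(z,z)\leq\|Dz\|_2^2.
\]
By the spectral theorem, as $t\downarrow0$ the nonnegative quantity
$q_t(\varphi,\varphi)$ increases to $\|D\varphi\|_2^2$ if
$\varphi\in\mathcal V$, and to $\infty$ otherwise. Thus $S(z),T(z)\in\mathcal V$
and, by polarization, $\langle DS(z),DT(z)\rangle\geq0$.

Now repeat Sections~\ref{sec:decomposition} and~\ref{sec:weak} with $D$ for $d$
and $L^{1/2}$ for $A$. The only change is that the second equality in the chain
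\eqref{eq:first} becomes ``$\leq$'', because the discarded term is
$-2h^2\langle Du_{n-1},Dm_{n-1}\rangle\leq0$.
\end{proof}

\begin{remark}
The following formal computation motivates \eqref{eq:formula}; it is not part of
the proof. Suppose that $\ker A=\{0\}$, and let $F=e^{-tA}f$ be the harmonic
extension of $f$ to $M\times(0,\infty)$. Let $\beta$ be a smooth increasing
approximation of $\lambda\operatorname{sgn}$. On each vertical line, solve
$-\partial_tu=F-\beta(u)$, starting from $u=0$ at $t=\infty$. The gradient in
$(x,t)$ then satisfies
\[
 -\partial_t|\nabla u|^2=2\nabla u\cdot\nabla F-2\beta'(u)|\nabla u|^2
 \leq2\nabla u\cdot\nabla F.
\]
Put $v=u(\cdot,0)$. Integration and Green's formula give
$\|dv\|_2^2+\|f-\beta(v)\|_2^2\leq2\langle dv,\cR f\rangle$, that is,
\[
 \|\cR f-dv\|_2^2+\|\beta(v)\|_2^2\leq2\langle f,\beta(v)\rangle.
\]
Inequality \eqref{eq:energy} is the discrete version, in which no question of
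regularity or decay arises.
\end{remark}

\begin{remark}
If all the $f_n$ are nonnegative, then \eqref{eq:formula} reduces to
\[
 v=h\max_{0\leq k\leq N}\sum_{n=1}^k(f_n-\lambda).
\]
Such maxima of partial sums appear in Garsia's proof of the maximal ergodic
theorem \cite{Garsia}. The exceptional set $\{v\ne0\}$ is then the set where
$\max_{1\leq k\leq N}k^{-1}(f_1+\dots+f_k)>\lambda$. It is thus a level set of a
maximal function, as in the classical Calder\'on--Zygmund decomposition.
The obstacle decomposition yields more than ours, namely an $L^\infty$ bound on
the good part, and it applies to generators that are not self-adjoint
\cite{BHV}. Theorem~\ref{thm:main} needs neither feature.
\end{remark}

\end{document}
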